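\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\nni}{\mathbb N_0}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\En}{En}

\title[Geometry minors in polynomial rank]{The extremal function for geometry minors in polynomial rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximum size of a simple rank-$r$ matroid, representable over a prime field, with no minor isomorphic to a given rank-$k$ projective or affine geometry, as soon as $r$ exceeds a fixed power of $k$. Nelson and Walsh obtained the formulas for fixed $k$ and sufficiently large $r$, assuming the matroid minors hypothesis. Our proof is unconditional, and also gives exact results over every finite field of characteristic two. For every field $\GF(q)$ of characteristic $p$, and for all $r$ and $k$, we show that a simple rank-$r$ representable matroid with more than $q^k(r^2+k^{O(1)})$ elements has a $\PG(k-1,p)$-minor. This determines the order of magnitude of the constant in the quadratic case of the growth rate theorem over finite fields.
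\end{abstract}

\maketitle

\section{Introduction}

How dense can a matroid over a finite field be if it omits a given projective geometry as a minor? For a geometry over the prime subfield, the growth rate theorem of Geelen, Kung and Whittle \cite{gkw} gives a bound that is quadratic in the rank, with a constant that grows very quickly with the geometry. Nelson and Walsh \cite{nw} found the exact answer over prime fields, with two provisos. They assume the matroid minors hypothesis of Geelen, Gerards and Whittle \cite{ggw}, and they require the rank to exceed an unspecified function of the geometry. We remove the first proviso and show that a polynomial suffices in the second. For binary matroids the result reads as follows.

\begin{theorem}\label{binary}
There is an absolute constant $C$ such that, for every $t\in\nni$, each simple binary matroid $M$ of rank $r\ge(t+2)^C$ with no $\PG(t+2,2)$-minor satisfies
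\[|M|\le 2^t\tbinom{r-t+1}{2}+2^t-1.\]
\end{theorem}

The excluded minor has $2^{t+3}-1$ elements, so the rank of $M$ need only be polylogarithmic in its size. In this range every clique minor of $M$ is far smaller than the geometry, and the usual method of building a geometry inside a large clique is unavailable.

For a class $\cM$ of matroids, the \emph{extremal function} $h_{\cM}(r)$ is the largest size of a simple member of rank at most $r$. Throughout, $\bF=\GF(q)$ has characteristic $p$. Let $\Gamma\le\bF^*$. With respect to a basis $b_1,\dots,b_m$, a \emph{$\Gamma$-frame vector} is a scalar multiple, possibly zero, of some $b_i$ or of some $b_i-\gamma b_j$ with $\gamma\in\Gamma$. Following \cite{nw}, let $\DG(t+m,\Gamma)^t$ be the simple matroid whose points are spanned by the nonzero vectors $(h,v)\in\bF^t\times\bF^m$ in which $v$ is a $\Gamma$-frame vector. We omit the superscript when $t=0$. The matroid $\DG(r,\Gamma)^t$ has rank $r$ and size $f_{q,|\Gamma|,t}(r)$, where
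\[f_{q,g,t}(r)=q^t\left(g\tbinom{r-t}{2}+r-t\right)+\tfrac{q^t-1}{q-1}.\]

\begin{theorem}\label{exact}
For each $q$ there is a constant $C$ with the following property. Let $t\in\nni$, and suppose that either
\begin{itemize}
\item $q$ is even, $N$ is $\PG(t+2,2)$ or $\AG(t+3,2)$, and $\Gamma=\bF^*$,
\item $q=3$, $N$ is $\AG(t+2,3)$, and $\Gamma=\bF^*$, or
\item $q=p$ is odd, $N$ is $\PG(t+1,p)$ or (for $p\ge5$) $\AG(t+1,p)$, and $\Gamma$ is the group of nonzero squares.
\end{itemize}
Let $\cM$ be the class of $\bF$-representable matroids with no $N$-minor. For all $r\ge(t+2)^C$ we have $h_{\cM}(r)=f_{q,|\Gamma|,t}(r)$, and $\DG(r,\Gamma)^t$ is the only simple rank-$r$ member of $\cM$ of this size. For all $r\ge t$,
\[0\le h_{\cM}(r)-f_{q,|\Gamma|,t}(r)\le(t+2)^Cq^t.\]
\end{theorem}

Only the exponent $C$ can be improved over prime fields: by Proposition~\ref{lower}, the difference above has order at least $tq^t$ in some ranks. Our second theorem applies to every finite field. A \emph{subline} of the projective line $\bF\cup\{\infty\}$ is an image of $\GF(p)\cup\{\infty\}$ under a projective transformation.

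\begin{theorem}\label{allfields}
For each $q$ there is a constant $C$ such that, for all $k\ge3$, the class $\cM$ of $\bF$-representable matroids with no $\PG(k-1,p)$-minor satisfies
\[h_{\cM}(r)\le q^k(r^2+k^C)\qquad\text{for all }r.\]
Suppose that $q$ is odd, and let $g$ be the largest order of a group $\Gamma\le\bF^*$ for which $\Gamma\cup\{0,\infty\}$ contains no subline. Then for each $\delta>0$ there exists $C'=C'(q,\delta)$ such that
\[f_{q,g,k-2}(r)\le h_{\cM}(r)\le(1+\delta)f_{q,g,k-2}(r)\qquad\text{for all }r\ge k^{C'}.\]
\end{theorem}

Thus the coefficient $q^k$ is optimal up to a factor depending only on $q$. We do not obtain an exact formula over non-prime fields of odd order, and we make no attempt to compute the exponents.

The binary case $t=0$ of Theorem~\ref{exact} is due to Heller \cite{heller} and to Kung, Mayhew, Pivotto and Royle \cite{kmpr}. Subject to the matroid minors hypothesis, and for sufficiently large rank, Grace and van Zwam \cite{gvz} treated binary matroids with no $\PG(3,2)$-minor, and Nelson and Walsh \cite{nw} treated all cases with $q$ prime. Geelen and Nelson \cite{gn} and Geelen, Nelson and Walsh \cite{gnw} proved unconditional results for classes whose densest members are close to cliques or Dowling geometries, but these do not reach any case with $t\ge1$. Even the case of $\PG(3,p)$ is described as open in \cite{walsh}.

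All three theorems follow from the next one, which is our main result.

\begin{theorem}\label{main}
For each $q$, each $m\ge5$ and each $\delta>0$ there is a constant $C$ with the following property. Let $t\in\nni$ and $\Gamma\le\bF^*$. If $M$ is a simple $\bF$-represented matroid of rank $r\ge(t+2)^C$ and $|M|\ge f_{q,|\Gamma|,t}(r)$, then either
\begin{enumerate}[(a)]
\item $M\cong\DG(r,\Gamma)^t$,
\item some minor of $M$ is a simple rank-$(t+m)$ single-element extension of $\DG(t+m,\Gamma)^t$,
\item $M$ has a $\DG(t+m,\Gamma')^t$-minor with $|\Gamma'|>|\Gamma|$, or
\item $M$ has as a minor the matroid $\DG(t+m+1,\{1\})^{t+1}$ formed over $\GF(p)$.
\end{enumerate}
If $|M|\ge(1+\delta)f_{q,|\Gamma|,t}(r)$, then (c) or (d) holds.
\end{theorem}

The proof takes place in the Cayley graph of the vectors representing $M$. After passing to a suitable minor, we find a dense subgraph on about $|M|/r$ vertices that is invariant under an additive group of order about $|M|/r^2$ (Section~\ref{seccritical}). We enlarge it to a well-linked set of at least about $2|M|/r$ vertices (Section~\ref{seclinked}). From this set we obtain either a large projective geometry or a group of dilations of order at least about $2|M|/r^2$ (Section~\ref{secdil}). This group identifies $t$ and $\Gamma$. We use two deep theorems: the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt}, and a recent theorem of Geelen, Gerards and Whittle \cite{triples} on triples in circuits.

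Several smaller ideas are also borrowed. Minimal dense minors are used as in \cite{gkw,gn}. Freiman-type theorems were applied to point sets with many collinear triples in \cite{bdss}. The dichotomy in Lemma~\ref{cover} is in the spirit of \cite{gnspan}, and the small configurations in Section~\ref{secgeom} are those of \cite[Section 3]{nw}.

\section{Preliminaries}

Our matroid terminology follows Oxley \cite{oxley}. Logarithms are to base $2$. The words \emph{subspace}, \emph{independent} and \emph{rank}, and the span $\spn X$, refer to the field $\bF$. A \emph{subgroup} of a vector space is an additive subgroup.

\subsection*{Represented Matroids}
We identify a simple rank-$r$ $\bF$-represented matroid $M$ with a pair $(V,S)$. Here $V$ is an $r$-dimensional space and $S\subseteq V\sm\{0\}$ is the set of all nonzero multiples of the representing vectors, so $|S|=(q-1)|M|$. If a subspace $K$ is spanned by elements of $S$, then the nonzero vectors in the image of $S$ in $V/K$ represent a minor of $M$. If this image, together with $0$, contains a subgroup of rank at least $s$, then $M$ has a $\PG(s-1,p)$-minor.

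We regard $V$ as a graph in which $x$ and $y$ are adjacent when $x-y\in S$. To \emph{contract} the edge $xy$ is to factor out $\spn{x-y}$. We write $e(A,B)$ for the number of adjacent pairs in $A\times B$. A \emph{dilation} is a map $v\mapsto\gamma v+h$, with \emph{ratio} $\gamma\in\bF^*$ and \emph{shift} $h\in V$. Dilations are automorphisms of the graph. We identify a subgroup of $V$ with the corresponding group of translations.

Let $D(x)=|S\cap(S+x)|$, so that $u$ and $v$ have $D(u-v)$ common neighbours. For $x\in S$, let $\kappa(x)=|M|-|\si(M/x)|-1$. A line through $x$ with $j$ other points contributes $j-1$ to $\kappa(x)$ and $j(j-1)$ to $D(x)$. Hence
\begin{equation}\label{Dkappa}
D(x)\ge2\kappa(x).
\end{equation}

\subsection*{Connectivity}
A matroid $M$ is \emph{vertically $k$-connected} if $r(A)+r(B)-r(M)\ge k-1$ for every partition $(A,B)$ of its ground set into two nonspanning sets.

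\begin{theorem}[{\cite[Theorem 1.1]{triples}}]\label{triples}
Let $M$ be a vertically $5$-connected matroid represented by a matrix $A$, and let $X$ be an independent set with $|X|\ge4$. If no circuit contains three elements of $X$, then $A$ has the same row space as a matrix in which every column has at most two nonzero entries and every column indexed by $X$ has exactly one.
\end{theorem}

We also use the following standard fact \cite{sj}. Suppose that in a graph on a set $X$, without isolated vertices, the size of every cut is at least $\Phi$ times the smaller of the degree sums of its two sides. Then, after $O(\Phi^{-2}\log|X|)$ steps from any start, the lazy random walk is at each vertex with at least half of its stationary probability.

\subsection*{Additive Structure}
Let $T\subseteq V$, and let $V_0\subseteq V_1\subseteq\cdots$ be subspaces. We say that $x\in T$ \emph{doubles at $i$} if $|T\cap(x+V_i)|\ge2|T\cap(x+V_{i-1})|$. The next lemma is the edge-isoperimetric argument familiar from two-query codes; see \cite{gkst,bdss}.

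\begin{lemma}\label{double}
Each $x\in T$ doubles at no more than $\log|T|$ indices. If $x,y\in T$ and $x-y\in V_i\sm V_{i-1}$, then $x$ or $y$ doubles at $i$. Consequently, for every independent set $I$, at most $2|T|\log|T|$ pairs $(x,u)\in T\times I$ satisfy $x+u\in T$.
\end{lemma}
\begin{proof}
The first statement is clear. For the second, take whichever of $x+V_{i-1}$ and $y+V_{i-1}$ contains fewer elements of $T$. For the third, let $V_i$ be spanned by the first $i$ elements of $I$, and charge each pair to one of $x$ and $x+u$ that doubles at the index of $u$.
\end{proof}

Let $\En(A)$ be the number of solutions of $a+b=c+d$ in $A$. The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{tv} and \cite[Theorem 1.1]{ggmt} combine to give the following.

\begin{theorem}\label{pfr}
There is a constant $c=c(p)$ such that, if $A\subseteq V$ is nonempty and $\En(A)\ge|A|^3/K$ with $K\ge2$, then some coset of a subgroup of order at most $|A|$ contains at least $|A|/K^c$ elements of $A$.
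\end{theorem}

This already gives a bound with the right dependence on the geometry, although with the wrong power of the rank. The proof ends with a density increment like that of Meshulam \cite{meshulam}.

\begin{lemma}\label{crude}
There is a constant $c=c(q)$ such that every simple $\bF$-represented matroid $M$ of rank $r\ge1$ with no $\PG(s-1,p)$-minor satisfies $|M|\le q^s(2r)^c$.
\end{lemma}
\begin{proof}
At the cost of a factor $r$, we may replace $M$ by a simple minor maximising the ratio of size to rank. We may also assume that $|M|\ge2r$. Then every $x\in S$ has $\kappa(x)+1\ge|M|/r$, so $D(x)\ge|M|/r$. Thus $\En(S)=\sum_xD(x)^2\ge|S|^3/(qr)^2$. Let $Y$ be the subgroup generated by the coset given by Theorem~\ref{pfr}. Both $|S\cap Y|/|S|$ and $\alpha_0=|S\cap Y|/|Y|$ are at least $(2r)^{-O(1)}$.

Let $j$ be maximal with $q^j\le\alpha_0|Y|/2$. We may assume that $j\ge1$, and it suffices to show that $j\le s+O(\log2r)$. Choose $y_1,\dots,y_j\in Y$ independently at random, and let
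\[T=\Big\{a\in\GF(p)^j:\sum a_iy_i\in S\cup\{0\}\Big\}.\]
The expected density of $T$ is at least $\alpha_0$, and the $y_i$ are linearly dependent with probability at most $q^j/|Y|\le\alpha_0/2$. So there is a linearly independent choice for which $T$ has density at least $\alpha_0/2$. Then $j\le r$, and $T\sm\{0\}$ represents a restriction of $M$ over $\GF(p)$.

Now let $T$ be any subset of a $\GF(p)$-space that is closed under scalars and has density $\alpha=1-\beta\in(0,1)$. Its normalised Fourier coefficients $\widehat T(\chi)$ are real. If $\widehat T(\chi)>\alpha/2$ for some nontrivial $\chi$, then $T$ has density $\alpha+(p-1)\widehat T(\chi)\ge3\alpha/2$ in the hyperplane $\ker\chi$. Otherwise, for a random vector $x$ and a random $y\in T$,
\[\Pr[x\notin T,\ x+y\notin T]=\beta^2+\alpha^{-1}\sum_{\chi\ne1}\widehat T(\chi)^3\le\beta^2+\tfrac12\alpha\beta.\]
Conditioning on $y=0$ gives the larger value $\beta$, so contracting a suitable nonzero $y\in T$ leaves a complement of density at most $\beta^2+\alpha\beta/2$. In either case we lose one dimension and raise the density to at least $\alpha(1+\beta/2)$. After $O(\log2r)$ steps we have $\beta\le1/4$.

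The displayed probability is also always at most $\beta^2/\alpha$. So $O(\log2r)$ further contractions make $\beta<p^{-r}$, and hence $\beta=0$. We have reached a projective geometry of rank $j-O(\log2r)$, as required.
\end{proof}

\section{Critical Matroids}\label{seccritical}

Let $0<\eps<1/(5q)$ be sufficiently small in terms of $q$, and let $d=2-\eps$. A simple rank-$r$ matroid $M$ is \emph{critical} if every simple minor $M'$ of $M$ satisfies $|M'|\le|M|(r(M')/r)^d$.

From here until the end of the proof of Theorem~\ref{critmain}, $M=(V,S)$ is a critical matroid whose rank $r$ is sufficiently large in terms of $q$ and $\eps$. We write
\[n=|S|,\qquad\nu=n/r^2,\qquad\lambda=r^\eps,\]
and we assume that $\log n\le\lambda$. We write $a\lesssim b$ if $a\le\lambda^cb$ for some $c$ that depends only on $q$, and $a\approx b$ if $a\lesssim b\lesssim a$. Only finitely many such exponents occur, and none depends on $\eps$. We may therefore take $\eps$ so small that every such factor $\lambda^c$ is at most $r^{1/100}$. The notation $o(\cdot)$ refers to $r\to\infty$.

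Applying criticality to restrictions and to single-element contractions gives
\begin{align}
|S\cap Y|&\le n(\dim Y/r)^d&&\text{for every subspace }Y,\label{flats}\\
\kappa(x)&\ge(d-o(1))|M|/r&&\text{for every }x\in S.\label{loss}
\end{align}
Here we used $|M|\ge r^d$, which follows from \eqref{flats} and also shows that $\nu\gtrsim1$. We apply Lemma~\ref{double} only to sets of size $n^{O(1)}$, for which the logarithm is $\lesssim1$.

The first lemma shows that the many triangles given by \eqref{loss} must cluster.

\begin{lemma}\label{cluster}
There is a set $A_0\subseteq V$ with $|A_0|\approx n/r$ and $e(A_0,A_0)\gtrsim|A_0|^2$.
\end{lemma}
\begin{proof}
Let $\mu$ be the maximum of $e(A,B)$ over sets $A$ and $B$ of size at most $\lambda^7n/r$. It suffices to show that $\mu\gtrsim(n/r)^2$, since we can then take $A_0=A\cup B$.

Call $x\in S$ \emph{heavy} if $D(x)>\lambda^4n/r$, and let $S_0$ consist of the other elements of $S$. By Lemma~\ref{double}, the set of $x\in S$ with $D(x)\ge\theta n/r$ has rank at most $2\lambda r/\theta$, so by \eqref{flats} it has size at most $n(2\lambda/\theta)^d$. Summing over $\theta=2^j\lambda^4$ shows that the sum of $D(x)$ over all heavy $x$ is $o(n^2/r)$.

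For $x\in S$ let
\[L(x)=\{y\in S:x+\gamma y\in S\text{ for some }\gamma\in\bF^*\},\]
so $|L(x)|\le qD(x)$. For $y\in S$, a \emph{$y$-line} is a set $S_0\cap(x+\spn y)$ of size at least two, and its \emph{excess} is its size minus one. The $y$-lines have total excess at least $(q-1)\kappa(y)-b(y)$, where $b(y)$ counts the heavy $x$ with $y\in L(x)$. The average of $b(y)$ over $S$ is $o(n/r)$.

Choose $y_1,\dots,y_r\in S$ independently at random, and let $V_i=\spn{y_1,\dots,y_i}$. Call $i$ \emph{active} if $y_i\notin V_{i-1}$. Let $\Sigma$ be the total excess of the $y_i$-lines, summed over all active $i$. By \eqref{flats} and \eqref{loss}, and since $d>1.9$,
\begin{equation}\label{excess}
\mathbb E\Sigma\ge\frac{dn}{r}\sum_{i=0}^{r-1}\big(1-(i/r)^d\big)-o(n)\ge\Big(\frac{d^2}{d+1}-o(1)\Big)n>1.2n.
\end{equation}

Let $k=\lceil\lambda^2\rceil$. We maintain a partition of $S_0$ into \emph{blocks} of size less than $2k$, starting with singletons, so that after step $i$ each block lies in a coset of $V_i$. A block is \emph{large} if it has at least $k$ elements, and \emph{small} otherwise. Nothing changes at an inactive step.

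At an active step $i$, call $x$ \emph{crowded} if $y_i\in L(x)\cap L(x')$ for some other $x'$ in its block. Call a $y_i$-line \emph{clean} if it has no crowded element. Each block contains at most one element of the union of the clean lines. For each clean line, merge the blocks that it meets. If the union has at least $2k$ elements, split it into large blocks of size less than $2k$.

Suppose that a clean line meets $a$ large blocks. If $a=0$, the number of small blocks falls by at least the excess of the line. If $a\ge1$, it falls by the excess minus $a-1$, and by Lemma~\ref{double} at least $a-1$ of the large blocks consist of elements of $S$ that double at $i$. The number of small blocks never rises, and there are at most $n\lambda$ doublings in all. Hence the clean lines of all steps have total excess at most $n+n\lambda/k=(1+o(1))n$. Each line has at most $q$ elements. So by \eqref{excess}, the expected number of crowded elements, summed over all steps, is at least $n/(10q)$.

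Let $P_i$ be the sum of $|L(x)\cap L(x')|$ over ordered pairs of distinct elements that share a block after step $i$. The expected number of crowded elements at step $i$ is at most $\mathbb EP_{i-1}/n$. For $z\in S_0$, let $R(z)$ be the union of the blocks, before step $i$, that contain a neighbour of $z$. For $x,z\in S_0$, both $L(x)$ and $R(z)$ have size at most $\lambda^7n/r$. Since $L(x)$ is closed under nonzero scalars,
\[\sum_{x'\in R(z)}|L(x)\cap L(x')|\le q\,e(L(x),R(z))\le q\mu.\]
If step $i$ brings $x$ and $x'$ into one block, then there are adjacent elements $z$ and $z'$ in their respective blocks with $z-z'\in\spn{y_i}$. For given $z$ and $z'$ this has probability less than $q/n$. There are fewer than $2k$ choices of $z$ for each $x$, and of $z'$ for each $x'$. Therefore
\[\mathbb E(P_i-P_{i-1})\le(q/n)\cdot n\cdot(2k)^2\cdot q\mu\lesssim\mu.\]
As $P_0=0$, we obtain $n/(10q)\lesssim r^2\mu/n$, as required.
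\end{proof}

A \emph{core} is a set $A\subseteq V$ such that $|A|\approx\nu r$, $e(A,A)\gtrsim|A|^2$, and
\begin{equation}\label{spread}
|A\cap Y|\lesssim\nu(1+\dim Y)\qquad\text{for every subspace }Y.
\end{equation}
Thus a random element of a core lies in $Y$ with probability $\lesssim(1+\dim Y)/r$.

\begin{lemma}\label{core}
There is a core.
\end{lemma}
\begin{proof}
Take $A_0$ from Lemma~\ref{cluster}; we may assume that $0\notin A_0$. Let $k=\lfloor r/\lambda^c\rfloor$, with $c$ to be chosen. Remove independent $k$-sets from $A_0$ until the remainder $R$ has rank less than $k$. Then repeatedly remove a basis of what is left. Let $I_1,I_2,\dots$ be all the sets removed, in order. Put $k_j=|I_j|$ and $R_j=R\sm(I_1\cup\dots\cup I_{j-1})$.

The set $T_j=S\cap\spn{I_j\cup R_j}$ has rank at most $2k_j$, so $|T_j|\le4n(k_j/r)^d$. Clearly $e(I_j,R_j)\le k_j|T_j|$. Lemma~\ref{double}, applied to $R_j\cup T_j$, gives $e(I_j,R_j)\lesssim|A_0|+|T_j|$. Using the first bound if $k_j\le r^{1/4}$ and the second otherwise, we get
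\[e(I_j,R_j)\lesssim k_j|A_0|\big(r^{-1/4}+(k/r)^{d-1}\big),\]
with an exponent independent of $c$. Every edge within $A_0$ that meets $R$ is counted by some $e(I_j,R_j)$, and $\sum k_j=|A_0|$. So for a suitable $c$, the set $A=A_0\sm R$ retains at least half of the edges. It is a union of at most $|A_0|/k\lesssim\nu$ independent sets, so it satisfies \eqref{spread}.
\end{proof}

The differences along the edges of a core may outnumber its vertices by a factor of about $r$, so we cannot afford to apply Theorem~\ref{pfr} to the core itself. We apply it instead to the translations that preserve many edges.

\begin{lemma}\label{invariant}
There is a core that is a union of cosets of a subgroup $H_0$ with $|H_0|\approx\nu$.
\end{lemma}
\begin{proof}
Let $A$ be a core. The exponents in the following claim are independent of $\theta$.

\begin{claim}
Let $1\le j\le4$ and $1\le\theta\le r^{1/2}$, and choose $a_1,\dots,a_j\in A$ independently at random. If $|T|\lesssim\nu(r/\theta)^j$, then $\Pr[\pm a_1\pm\dots\pm a_j\in T]\lesssim1/\theta$ for each choice of signs.
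\end{claim}
\begin{proof}[Proof of claim]
This is clear for $j=1$. For $j>1$, let $T'$ be the set of $y$ with $\Pr[y\pm a_j\in T]\ge1/\theta$. By \eqref{spread} and Edmonds' covering theorem (see \cite{oxley}), $A\sm\{0\}$ is a union of $\lesssim\nu$ independent sets. Lemma~\ref{double}, applied to $T\cup T'$, therefore gives $|T'||A|/\theta\lesssim\nu(|T|+|T'|)$. Since $\theta\le r^{1/2}$, it follows that $|T'|\lesssim\theta|T|/r$. Now apply induction to $T'$.
\end{proof}

A \emph{square} is a tuple $(a,b,a',b')\in A^4$ in which both $a$ and $a'$ are adjacent to both $b$ and $b'$. By Cauchy--Schwarz there are $\gtrsim|A|^4$ squares. Call a square \emph{typical} if
\begin{itemize}
\item $a-b$ is a difference of two elements of $A$ in at most $\theta^2\nu$ ways, and
\item $a-b+a'-b'$ is a sum of two elements of $S$ in at most $\theta^4\nu$ ways.
\end{itemize}
These conditions exclude $\lesssim\nu(r/\theta)^2$ vectors and at most $\nu(r/\theta)^4$ vectors respectively. By the claim we can choose $\theta\lesssim1$ so that at least half of the squares are typical.

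A square is determined up to translation by $a-b$, $a'-b'$ and $a-b'$. Since $(a-b')+(a'-b)=(a-b)+(a'-b')$, the typical squares fall into $\lesssim n^2\nu$ translation classes. By Cauchy--Schwarz there are $\gtrsim|A|^8/(n^2\nu)\approx\nu|A|^4$ pairs consisting of a typical square and a vector $v$ that translates it to a typical square.

Let $A_v=A\cap(A-v)$. These pairs involve $\lesssim\nu|A|^2$ triples $(a,b,v)$, each of which extends to at most $e(A_v,A_v)$ pairs. So for some $\beta\gtrsim1$, at least half of the pairs have $v$ in the set
\[P=\{v:e(A_v,A_v)\ge\beta|A|^2\}.\]
Each $v$ occurs in at most $|A|^4$ pairs, so $|P|\gtrsim\nu$.

For $\alpha\gtrsim1$ let $P_\alpha=\{v:|A_v|\ge\alpha|A|\}$. This set has rank $\lesssim1$ by Lemma~\ref{double}. So \eqref{spread} gives
\[\alpha|A||P_\alpha|\le\sum_{a\in A}|A\cap(a+\spn{P_\alpha})|\lesssim\nu|A|,\]
and $|P_\alpha|\lesssim\nu$. In particular $|P|\approx\nu$, since $P\subseteq P_\beta$. By Cauchy--Schwarz, the average of $|A_v\cap A_{v'}|$ over $v,v'\in P$ is at least $\beta^2|A|$. As $|A_v\cap A_{v'}|\le|A_{v-v'}|$, a proportion at least $\beta^2/2$ of these pairs have $v-v'\in P_{\beta^2/2}$. Hence $\En(P)\gtrsim|P|^3$. By Theorem~\ref{pfr} there is a subgroup $H_0$ with $|H_0|\approx\nu$, and a set $P'\subseteq P\cap(v_0+H_0)$ with $|P'|\gtrsim\nu$.

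Let $X_0$ be the union of the cosets of $H_0$ that contain at least $\beta|P'|/2$ elements of $A$. At least $\beta|A|^2/2$ adjacent pairs $(a,b)$ lie in $A_v\times A_v$ for at least $\beta|P'|/2$ vectors $v\in P'$. For each of these, $(a+v_0,b+v_0)$ is an adjacent pair in $X_0$. Also $|X_0\cap Y|\lesssim|A\cap(Y+\spn{H_0})|$ for every subspace $Y$, and $H_0$ has rank at most $\log|H_0|\lesssim1$. So $X_0$ is a core.
\end{proof}

\section{Linked Sets}\label{seclinked}

A set $X\subseteq V$ is \emph{$k$-linked} if, for all $x,y\in X$ and every subspace $Y$ of dimension at most $k$, there is a walk from $x$ to $y$ with $\lesssim1$ internal vertices, all in $X$, that form an independent sequence modulo $Y$. We can construct many such walks with jointly independent interiors by adding all earlier choices to $Y$.

The growth estimate in the next proof is the local expansion argument of Babai and Szegedy \cite{bs}.

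\begin{lemma}\label{orbit}
Let $X$ be $k$-linked, where $k\ge r^{1/5}$. Let $G$ be a group of dilations whose shifts lie in a subspace $Y_0$ of dimension $\lesssim1$. Suppose that, for every subspace $Y$ of dimension at most $k$, the group $G$ is generated by those $\tau\in G$ for which some $w\in X\sm Y$ has $\tau(w)\in X$. Then $GX$ is $(k/2)$-linked.
\end{lemma}
\begin{proof}
The translations in $G$ form an elementary abelian subgroup of index less than $q$. Given any generating set of $G$, Schreier's lemma provides a $\GF(p)$-basis of this subgroup consisting of words of length at most $2q$. Since $\log|G|\lesssim1$, there is thus some $\Delta\lesssim1$ such that every element of $G$ is a word of length at most $\Delta$ in any set of generators and their inverses.

Let $\Pi\subseteq G$. By averaging, some $g\in G$ has $|\Pi g\sm\Pi|\ge|\Pi|(1-|\Pi|/|G|)$. The function $g\mapsto|\Pi g\sm\Pi|$ is subadditive and invariant under inversion. So every generating set contains some $\tau$ with
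\[|\Pi\tau\sm\Pi|\ge|\Pi|(1-|\Pi|/|G|)/\Delta.\]

Let $Y$ have dimension at most $k/2$, and enlarge it to contain $Y_0$. Start with $\Pi=\{1\}$ and repeatedly replace $\Pi$ by $\Pi\cup\Pi\tau$. By hypothesis we can choose each $\tau$ as above, with a witness $w$ outside the span of $Y$ and the earlier witnesses. We reach $G$ in $\lesssim1$ steps. Hence each $\sigma\in G$ is a product $\tau_1\cdots\tau_j$ with $j\lesssim1$, where $w_i,\tau_i(w_i)\in X$ and $w_1,\dots,w_j$ are independent modulo $Y$.

The elements of $G$ act as nonzero scalars modulo $Y$, so it suffices to join $x$ to $\sigma(y)$ for $x,y\in X$. Take walks $P_0,\dots,P_j$ in $X$ from $x$ to $\tau_1(w_1)$, from $w_1$ to $\tau_2(w_2)$, and so on, the last going from $w_j$ to $y$. Choose their interiors to be jointly independent modulo $Y+\spn{w_1,\dots,w_j}$. The walks $\tau_1\cdots\tau_i(P_i)$ concatenate to give the required walk.
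\end{proof}

We next pass to an expanding subgraph, in the manner of Koml\'os and Szemer\'edi \cite{ks}.

\begin{lemma}\label{omega}
There is a subgroup $H$ with $|H|\approx\nu$, and an $(r^{1/2}/2)$-linked core $\Omega=\Omega+H$ in which every vertex has $\gtrsim|\Omega|$ neighbours.
\end{lemma}
\begin{proof}
Take $X_0$ and $H_0$ from Lemma~\ref{invariant}. Choose a nonempty $X\subseteq X_0$ maximising $e(X,X)/|X|^{3/2}$. Then $|X|\gtrsim|X_0|$ and $\alpha=e(X,X)/|X|^2\gtrsim1$. If $Z\subseteq X$ and $z=|Z|/|X|\le1/2$, then
\[2e(Z,X\sm Z)\ge\big(1-z^{3/2}-(1-z)^{3/2}\big)e(X,X)\ge\alpha|Z||X|/4.\]
So the graph on $X$ has minimum degree at least $\alpha|X|/8$, and its lazy random walk mixes in $\ell\lesssim1$ steps.

Let $x,y\in X$ and $\dim Y\le r^{1/2}$. Run this walk for $\ell$ steps from a random neighbour of $x$, and discard the idle steps. The walk ends at a neighbour of $y$ with probability $\gtrsim1$. By \eqref{spread}, each of its vertices lies in the span of $Y$ and the earlier vertices with probability $\lesssim r^{-1/2}$. Hence $X$ is $r^{1/2}$-linked.

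By Cauchy--Schwarz, $\sum_{h\in H_0}|X\cap(X-h)|\ge|X|^2|H_0|/|X_0|$. So $\gtrsim\nu$ elements $h\in H_0$ satisfy $|X\cap(X-h)|\gtrsim|X|$. Let $H$ be the subgroup they generate. By \eqref{spread}, each of these sets $X\cap(X-h)$ has rank greater than $r^{1/2}$. Lemma~\ref{orbit} now shows that $\Omega=X+H$ is $(r^{1/2}/2)$-linked. The other properties hold because $\Omega$ lies in $X_0$ and is a union of translates of $X$.
\end{proof}

A \emph{hub} of a set $W$ is a set $B\subseteq W$ of size $\lesssim1$ that induces a connected graph and contains a neighbour of every vertex of $W$. To \emph{contract} a hub is to contract a spanning tree of it, which identifies all of its vertices. So far we have freely lost powers of $\lambda$. The next lemma recovers the sharp constant.

\begin{lemma}\label{W}
There is a set $W=W+H$ such that
\begin{enumerate}[(W1)]
\item $|W|\ge(d-o(1))|M|/r$,
\item every subset of $W$ of size $\gtrsim n/r$ has rank at least $r^{1/3}$,
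\item $W$ is $r^{1/3}$-linked, and
\item for every subspace $Y$ of dimension at most $r^{1/4}$, some hub of $W$ is independent modulo $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha|\Omega|$ be the minimum degree of the graph on $\Omega$. Let $W$ be the set of vectors with at least $\eta|\Omega|$ neighbours in $\Omega$, where $\eta\le\alpha$ and $\eta\gtrsim1$ will be chosen below. Then $\Omega\subseteq W=W+H$.

Choose $u_1,\dots,u_k\in\Omega$ independently at random, and let $V_i=\spn{u_1,\dots,u_i}$. By \eqref{spread} we can fix $k\approx r$, independently of $\eta$, so that $\Pr[u_i\in V_{i-1}]\le\alpha/2$ for all $i$. Call a pair $j<i$ \emph{good} if $u_i$ is adjacent to $u_j$ and $u_i\notin V_{i-1}$. With probability at least $\alpha/4$ there are at least $\frac\alpha4\binom k2$ good pairs. By Chernoff's bound, a given $w\notin W$ is adjacent to $u_j$ for more than $2\eta k$ indices $j$ with probability at most $e^{-\eta k/3}$. Only the $2^{O(\lambda)}$ vectors in $\Omega+S$ matter here. So we can fix an outcome with that many good pairs and with no such $w$.

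Call $(i,w)$ \emph{marked} if $w-u_i$ is an element of $S$ that doubles at $i$. There are at most $n\lambda$ marked pairs. Let $j<i$ be good. The involution $w\mapsto w'=u_i+u_j-w$ permutes the common neighbours of $u_i$ and $u_j$. For each common neighbour $w$, Lemma~\ref{double} shows that $w-u_i$ or $w-u_j=-(w'-u_i)$ doubles at $i$. Since $S=-S$, one of $(i,w)$ and $(i,w')$ is marked. By \eqref{Dkappa}, at least $\kappa(u_i-u_j)$ common neighbours $w$ therefore have $(i,w)$ marked.

There are at most $2\eta kn\lambda$ triples $(j,i,w)$ in which $(i,w)$ is marked, $w\notin W$, and $w$ is adjacent to $u_j$. So some good pair lies in $\lesssim\eta n/r$ of them, with an exponent independent of $\eta$. Choose $\eta$ to make this quantity $o(n/r)$. Now \eqref{loss} gives (W1).

If $W'\subseteq W$ has rank $\rho$, then some $u\in\Omega$ has at least $\eta|W'|$ neighbours in $W'$. So $\eta|W'|\le n((\rho+1)/r)^d$ by \eqref{flats}. If $|W'|\gtrsim n/r$, this gives $\rho+1\gtrsim r^{1-1/d}$, which implies (W2).

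By \eqref{spread}, each $w\in W$ has a neighbour in $\Omega$ outside any given subspace of dimension at most $r^{1/2}$. So (W3) follows from Lemma~\ref{omega}. Finally, with positive probability, $\lceil2\eta^{-1}\log|W|\rceil$ random vertices of $\Omega$ are independent modulo $Y$ and include a neighbour of every $w\in W$. Joining them by walks from (W3) gives (W4).
\end{proof}

\section{Dilations}\label{secdil}

We now also fix $t\in\nni$, $m\ge5$ and $\Gamma\le\bF^*$, put $s=t+m+1$, and assume that
\begin{equation}\label{standing}
t+q^m\le\lambda,\qquad|M|\ge f_{q,|\Gamma|,t}(r),\qquad M\text{ has no }\PG(s-1,p)\text{-minor}.
\end{equation}
Then $f_{q,|\Gamma|,t}(r)=(\frac12+o(1))q^t|\Gamma|r^2$, so $|H|\gtrsim q^s$.

Contract a hub $B$ that is independent modulo $\spn H$, and let $u\in B$. Each vertex of $u+H$ has a neighbour in $B$, so $H$ lies in the image of $S$. Thus $H$ has rank less than $s$, and so it has index $\lesssim1$ in $\spn H$. The subspace $\bigcap_{\gamma\in\bF^*}\gamma H$ then also has index $\lesssim1$. We replace $H$ by it. From now on, $H$ is a subspace with $W+H=W$, $\dim H<s$ and $|H|\gtrsim q^s$.

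\begin{lemma}\label{cover}
There is a subspace $Y\supseteq H$ of dimension $\lesssim1$ such that $W\sm Y$ is covered by at most $r$ subspaces of the form $Y+\spn b$.
\end{lemma}
\begin{proof}
Let $Q$ be a vector space of dimension $s-\dim H$, so $|Q|\lesssim1$. Let $k=2q|Q|^4$. Choose hubs $B_c$, for $c\in Q$, that are jointly independent modulo $H$, and choose $u_c\in B_c$. Let $Y_0$ be the span of $H$ and these hubs. Let $J\subseteq W$ be a basis of $\spn W$ modulo $Y_0$. For $w\in W$ and $b\in J$, write $w[b]$ for the corresponding coordinate.

Choose disjoint $j$-sets $X_1,X_2\subseteq J$ and a $j$-set $X_3\subseteq W$ such that the matrix $(x[b])_{x\in X_3,b\in X_i}$ is nonsingular for $i=1,2$, with $j\le k$ as large as possible.

Suppose that $j<k$, and let $w\in W$. For $i=1,2$, let $w_i\in w+\spn{X_3}$ have all its coordinates on $X_i$ equal to zero. If there were distinct $b_1,b_2\in J\sm(X_1\cup X_2)$ with $w_1[b_1]\ne0$ and $w_2[b_2]\ne0$, then we could add $b_1$, $b_2$ and $w$ to the three sets. So $w_1$ or $w_2$ has at most one nonzero coordinate outside $X_1\cup X_2$. Hence $Y=Y_0+\spn{X_1\cup X_2\cup X_3}$ satisfies the lemma.

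Suppose now that $j=k$. We will find a $\PG(s-1,p)$-minor. Let $\pi\colon\spn W\to H$ be the linear map that fixes $H$ and kills $J$ and the hubs. Replacing each $x\in X_3$ by $x-\pi(x)\in W$, we may assume that $\pi$ also kills $X_3$. Let $\varphi\colon\spn W\to Q$ be the linear map that kills $H$, equals $c$ on $B_c$, and takes independent uniformly random values on $J$. For a function $g\colon Q\to\bF$, let $\psi_g\colon\spn W\to\bF$ be the linear map that kills $H$ and agrees with $g\circ\varphi$ on $J$ and the hubs. Call $g$ \emph{affine} if $g(a)+g(b)=g(a+b)+g(0)$ for all $a,b\in Q$.

\begin{claim}
For some choice of $\varphi$, every $g$ such that $\psi_g$ agrees with $g\circ\varphi$ on $X_3$ is affine.
\end{claim}
\begin{proof}[Proof of claim]
Fix a function $g$ that is not affine, and let $Z\subseteq Q\times\bF$ be its graph. Then $Z$ is not a coset of a subgroup, so $\En(Z)\le|Z|^3-1$. The values of $(\varphi,\psi_g)$ on $J$ are independent and uniform in $Z$. Condition on the values outside $X_1\cup X_2$. The tuple of values on $X_3$ then has the form $z_0+z_1+z_2$. Here $z_0$ is constant, and $z_1,z_2$ are independent and uniform on images $Z_1,Z_2$ of $Z^k$ under automorphisms of $(Q\times\bF)^k$. Two applications of Cauchy--Schwarz give
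\begin{align*}
\Pr[z_0+z_1+z_2\in Z^k]^2&\le|Z|^k\sum_y\Pr[z_1+z_2=y]^2\\
&\le|Z|^{-3k}\sqrt{\En(Z_1)\En(Z_2)}\le(1-|Q|^{-3})^k.
\end{align*}
So agreement on $X_3$ has probability at most $e^{-q|Q|}<q^{-|Q|}$. There are only $q^{|Q|}$ functions $g$.
\end{proof}

Fix such a $\varphi$. Contract every hub, and for each $w\in J\cup X_3$ contract an edge from $w$ to $B_{\varphi(w)}$. Let $K$ be the subspace factored out. Both $\pi$ and $\varphi$ vanish on $K$.

Let $\psi$ be a linear functional on $\spn W$ that vanishes on $K+H$, and put $g(c)=\psi(u_c)$. Then $\psi$ agrees with $g\circ\varphi$ on the hubs and on $J\cup X_3$. So $\psi=\psi_g$, and $g$ is affine. It follows that every vector $u_a+u_b-u_{a+b}-u_0$ lies in $K+H$. Applying $\pi$ shows that it lies in $K$.

The map $(h,c)\mapsto h+u_c-u_0$ from $H\times Q$ to $\spn W/K$ is therefore additive. The linear map $(\pi,\varphi)$ is a left inverse for it, so its image is a subgroup of rank at least $s$. This subgroup lies in the image of $S$, because $u_c+h\in W$ has a neighbour in $B_0$. This contradicts \eqref{standing}.
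\end{proof}

\begin{lemma}\label{group}
There is a group $G\supseteq H$ of dilations such that $|G|\ge(2-2\eps)|M|/r^2$ and $GW$ is $(r^{1/5}/2)$-linked.
\end{lemma}
\begin{proof}
Take $Y$ from Lemma~\ref{cover}. The subspaces $Y+\spn w$ partition $W\sm Y$ into at most $r$ classes. Let $W^*$ be obtained from $W$ by removing the classes of size less than $(2-2\eps)|M|/r^2$. By (W1) we have $|W^*|\ge(\eps-o(1))|M|/r$, so $W^*$ has rank at least $r^{1/3}$ by (W2).

For a subspace $Y'\supseteq Y$, let $G(Y')$ be the group generated by the dilations $\tau$ with shift in $Y$ such that $\tau(w)\in W$ for some $w\in W\sm Y'$. This group can only shrink as $Y'$ grows. Start with $Y'=Y$, and add to $Y'$ a subspace of dimension at most $r^{1/5}$ whenever doing so makes the group smaller. Since $\log|G(Y)|\lesssim1$, the process stops with $\dim Y'\lesssim r^{1/5}$. Let $G=G(Y')$. Lemma~\ref{orbit} applies to $G$ and $W$ with $k=r^{1/5}$.

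There exists $w\in W^*\sm Y'$. Each member of the class of $w$ is $\tau(w)$ for a unique dilation $\tau$ with shift in $Y$, and this $\tau$ lies in $G$. So $G$ contains $H$ and has the required order.
\end{proof}

\section{The Main Result}

We first use $G$ to build minors. Let $G_1$ be a subgroup of $G$ that contains $H$ with index $\lesssim1$. Let $\Lambda$ be its group of translations, and let $\Gamma'$ be its group of ratios.

If $\Gamma'\ne\{1\}$, let $o$ be the fixed point of an element of $G_1$ whose ratio generates $\Gamma'$. If $\Gamma'=\{1\}$, let $o$ be any element of $W$. Replace $W$ by $W-o$, and conjugate $G$ and $G_1$ accordingly. Translation is an automorphism of the graph, so this changes the rank and dimension thresholds in Lemmas~\ref{W} and~\ref{group} by at most one. Now
\[G_1=\{v\mapsto\gamma v+h:\gamma\in\Gamma',\ h\in\Lambda\},\]
and $0\in W$ if $\Gamma'=\{1\}$.

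Fix representatives for the cosets of the normal subgroup $H$ in $G_1$. A \emph{model} consists of
\begin{itemize}
\item hubs $B_0,\dots,B_m$ with vertices $u_i\in B_i$, and
\item for each $j\in\{0,\dots,m\}$ and each representative $\tau$, a vertex $w_{j,\tau}\in W$ and a walk in $GW$ from $w_{j,\tau}$ to $\tau(u_j)$.
\end{itemize}
Its \emph{vertices} are the vertices of the hubs, the vertices $w_{j,\tau}$, and the internal vertices of the walks. We require them to be independent modulo $\spn\Lambda$. By (W2), (W4) and Lemma~\ref{group}, there are four models, each of size $\lesssim1$, whose vertices are jointly independent modulo $\spn\Lambda$.

\begin{lemma}\label{model}
Let $V_1$ be the span of $\Lambda$ and the vertices of a model. By contracting elements of $S\cap V_1$ we can reduce $V_1$ to $\spn\Lambda\oplus\spn{u_1,\dots,u_m}$, sending $B_0$ to $0$ and each other $B_i$ to $u_i$, so that the image of $S\cap V_1$ contains
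\[h,\qquad u_i+h\qquad\text{and}\qquad\gamma u_j-u_i+h\]
for all $h\in\Lambda$, $\gamma\in\Gamma'$ and $1\le i,j\le m$.
\end{lemma}
\begin{proof}
Contract the hubs and the edges of the walks. Each contraction eliminates one vertex, and what remains is $\spn\Lambda\oplus\spn{u_0,\dots,u_m}$. The vertex $w_{j,\tau}$ has become $\tau(u_j)$, and every vertex of $w_{j,\tau}+H$ has a neighbour in every $B_i$. So the image of $S\cap V_1$ contains $\sigma(u_j)-u_i$ for all $\sigma\in G_1$ and $0\le i,j\le m$.

It also contains $u_0$. If $\Gamma'\ne\{1\}$, this follows by taking $i=j=0$. Otherwise it holds because $0\in W$ has a neighbour in $B_0$. Contracting $u_0$ gives the result.
\end{proof}

We can now prove the main result for critical matroids.

\begin{theorem}\label{critmain}
Let $M$ satisfy the assumptions of Section~\ref{seccritical} and \eqref{standing}. If outcomes (c) and (d) of Theorem~\ref{main} fail, then $|M|<(1+2\eps)f_{q,|\Gamma|,t}(r)$. If (b) also fails, then $M\cong\DG(r,\Gamma)^t$.
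\end{theorem}
\begin{proof}
Suppose that the translations in $G$ have rank greater than $t$. By adjoining at most $\max(0,t+1-\dim H)$ of them to $H$, we obtain a group $G_1$ of translations that has rank greater than $t$ and contains $H$ with index $\lesssim1$. Lemma~\ref{model} then gives (d).

So the translations have rank at most $t$. Thus $|G|\le q^{t+1}\lesssim|H|$, and we may take $G_1=G$. By Lemma~\ref{group},
\[|\Lambda||\Gamma'|=|G|\ge(2-2\eps)|M|/r^2>(1-1/q)q^t|\Gamma|.\]
The group $\Lambda$ is a vector space over the subfield $\bF'$ generated by $\Gamma'$. If $|\Lambda|<q^t$, then $|G|\le(|\bF'|-1)q^t/|\bF'|$, which is impossible. So $\Lambda$ is a $t$-dimensional subspace, and the inequality gives $|\Gamma'|\ge|\Gamma|$. Since (c) fails, Lemma~\ref{model} gives $|\Gamma'|=|\Gamma|$, and so $\Gamma'=\Gamma$. Now $(2-2\eps)|M|/r^2\le q^t|\Gamma|$, which proves the first statement.

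Assume that (b) fails. Let $X$ be the set of vertices of the four models, and let $V_0=\Lambda\oplus\spn X$. We define $\Gamma$-frame vectors in $V_0/\Lambda$ with respect to the basis $X$.

\begin{claim}\label{frameclaim}
For every $I\subseteq S$, the image of $\spn I\cap V_0$ in $V_0/\Lambda$ is spanned by $\Gamma$-frame vectors.
\end{claim}
\begin{proof}[Proof of claim]
The linear dependencies of $I$ modulo $V_0$ are generated by those of minimal support. So we may assume that $I$ is a circuit modulo $V_0$. Suppose that $z\in\spn I\cap V_0$ is not a $\Gamma$-frame vector modulo $\Lambda$. Contract all but one element of $I$. This does not affect $V_0$, and it puts $z$ in the image of $S$.

Choose a set $Z\subseteq X$ of two or three nonzero coordinates of $z$ on which $z$ is not a $\Gamma$-frame vector. Apply Lemma~\ref{model} to a model that avoids $Z$. Each vertex $x$ of the other models has an image under $G$ in $W$, and this image has a neighbour in each $B_i$. So by contracting one edge we can make $x$ congruent modulo $\Lambda$ either to $0$ or to $\gamma u_i$, for any chosen $i\ge1$ and some $\gamma\in\Gamma$.

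Send all such vertices outside $Z$ to $0$. If $z$ now has at least three nonzero coordinates among $u_1,\dots,u_m$, send $Z$ to $0$ as well. Otherwise, as $m\ge5$, we can send the members of $Z$ to distinct $u_i$ at which $z$ has coordinate zero. In both cases the image of $z$ is not a $\Gamma$-frame vector modulo $\Lambda$. This gives (b), a contradiction.
\end{proof}

Choose distinct $x_1,\dots,x_4\in X$. Let $M'$ be the matroid represented in $V/\Lambda$ by the elements of $M$ together with $x_1,\dots,x_4$.

\begin{claim}
$M'$ is vertically $5$-connected.
\end{claim}
\begin{proof}[Proof of claim]
Partition $M$ into sets of ranks $a\le b<r$, and put $j=r-b$. By \eqref{flats} we have $(a/r)^d+(b/r)^d\ge1$. So $j\le r/2$ and $(a/r)^d\ge j/r$. Hence $a+b-r\ge r(j/r)^{1/d}-j$. The right side is concave in $j$, and is at least $r^{1/3}$ at $j=1$ and at $j=r/2$.

A partition of $M'$ into nonspanning sets $A'$ and $B'$ induces such a partition of $M$. Therefore $r_{M'}(A')+r_{M'}(B')-r(M')\ge r^{1/3}-t\ge4$.
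\end{proof}

Suppose that a circuit of $M'$ consists of a set $X'$ of at least three of the $x_i$ and a set $I$ of elements of $M$. Then $X'$ is a circuit of $M'/I$. By Claim~\ref{frameclaim}, however, contracting $I$ acts on $X$ only by creating loops and parallel pairs. So there is no such circuit.

Apply Theorem~\ref{triples}, and delete redundant rows from the resulting matrix. We obtain a basis $J$ of $V/\Lambda$, containing $x_1$ and $x_2$, in which every element of $M$ has at most two nonzero coordinates. Form a graph on $J$ in which an element parallel to $b-gb'$ is an edge with \emph{gain} $g$ from $b$ to $b'$. The gain of a path or cycle is the product of the gains along it. This graph is $2$-connected, since $M'$ is vertically $3$-connected.

A path from $x_1$ to $x_2$ with gain $g$ spans $x_1-gx_2$ but does not span $x_1$. By Claim~\ref{frameclaim}, $g\in\Gamma$. Given any cycle, Menger's theorem provides two disjoint paths to it from $\{x_1,x_2\}$. These extend around the cycle to two paths from $x_1$ to $x_2$, and the ratio of their gains is the gain of the cycle. So every cycle has gain in $\Gamma$. After rescaling $J$ to give a spanning tree gain $1$, all edges have gain in $\Gamma$. Thus $M$ is a restriction of $\DG(r,\Gamma)^t$, and \eqref{standing} gives $M\cong\DG(r,\Gamma)^t$.
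\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps<\delta/2$ as in Section~\ref{seccritical}. Write $f=f_{q,|\Gamma|,t}$ and $s=t+m+1$. Let $M_0$ be the given matroid and $r_0$ its rank. We may assume that (c) and (d) fail. In particular, $M_0$ has no $\PG(s-1,p)$-minor.

Choose a simple minor $M$ of $M_0$, of rank $r\ge1$, maximising $|M|/r^d$. Then $M$ is critical. By Lemma~\ref{crude},
\[q^tr_0^\eps/4\le|M_0|/r_0^d\le|M|\le q^s(2r)^c.\]
So for any prescribed $C_1$, taking $C$ large ensures that $r\ge(t+2)^{C_1}$. When $C_1$ is large, $r$ is large, $t+q^m\le r^\eps$, and the displayed upper bound gives $\log((q-1)|M|)\le r^\eps$.

We can write $f(x)=a(x^2+b_1x+b_0)$ with $a>0$, $|b_1|=O(t+1)$ and $|b_0|=O((t+1)^2)$. So when $C_1$ is large, $f(x)/x^d$ is strictly increasing for $x\ge r$. Therefore
\[|M|/f(r)\ge|M_0|/f(r_0)\ge1,\]
and the first inequality is strict if $r<r_0$. Theorem~\ref{critmain} now applies to $M$. It gives $|M_0|<(1+\delta)f(r_0)$. If (b) fails, it also gives $M\cong\DG(r,\Gamma)^t$. Then $r=r_0$ and $|M|=|M_0|$, so $M=M_0$ and (a) holds.
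\end{proof}

\section{Prime Geometries}\label{secgeom}

It remains to find the excluded geometries in outcomes (b), (c) and (d). The \emph{$t$-fold cone} over a represented matroid $(V,S)$ is represented by the nonzero vectors in $\bF^t\times(S\cup\{0\})$. The cone over a minor is a minor of the cone. The $t$-fold cone over the standard representation of $\PG(k,p)$ contains $\PG(k+t,p)$, and likewise for affine geometries.

\begin{lemma}\label{extension}
Let $N$ and $\Gamma$ be as in Theorem~\ref{exact}, and let $m=2pq+3$. Every simple rank-$(t+m)$ single-element $\bF$-represented extension of $\DG(t+m,\Gamma)^t$ has an $N$-minor.
\end{lemma}
\begin{proof}
The new element is a vector $(h,z)$ in which $z\in\bF^m$ is not a $\Gamma$-frame vector. Contracting it gives the $t$-fold cone over the image of $\DG(m,\Gamma)$ in $\bF^m/\spn z$. It suffices to find a minor of this image that is $\AG(3,2)$, $\AG(2,3)$ or $\PG(1,p)$, in the three cases of Theorem~\ref{exact} respectively.

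Choose three coordinates on which $z$ is not a $\Gamma$-frame vector. Some $2p$ of the other coordinates of $z$ are equal. Identify these in two groups of $p$ by contracting vectors $b_i-b_j$, and contract the basis vectors not yet mentioned. We may thus assume that $m=5$ and $z=a_1b_1+a_2b_2+a_3b_3$.

If $\Gamma=\bF^*$, we can rescale so that $z=b_1+b_2+b_3$. For $q$ even, $\{0,b_1,b_2,b_3\}$ is a subgroup modulo $z$, and its translates by $b_4$ and $b_5$ form $\AG(3,2)$. For $q=3$, the image contains all points of the plane $\spn{b_1,b_2,b_4}$ except possibly $b_4\pm(b_1-b_2)$. The complement of the line through these two points is $\AG(2,3)$.

Now let $q=p$ be odd and let $\Gamma$ be the group of nonzero squares. Suppose that all $a_i$ are nonzero, and put $\Gamma_0=\Gamma\cup\{0\}$. For $\gamma\in\Gamma_0$, contracting $b_3-\gamma b_2$ turns $z$ into $a_1b_1+(a_2+\gamma a_3)b_2$. If this is a $\Gamma$-frame vector for every $\gamma$, then $a_2+a_3\Gamma_0=-a_1\Gamma_0$. For $p\ge5$, summing both sides gives $|\Gamma_0|a_2=0$, which is false. For $p=3$, we may assume that $a_1=a_2$ and take $\gamma=0$.

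So we may assume that $z=b_1-xb_2$ for a nonsquare $x$. Modulo $z$, the vectors $b_2$, $b_4$, $b_4-\gamma b_1$ and $b_4-\gamma b_2$, for $\gamma\in\Gamma$, form $\PG(1,p)$.
\end{proof}

Let $\cG(\Gamma)^t$ be the class of represented matroids whose elements become $\Gamma$-frame vectors, in some basis, modulo a subspace of dimension at most $t$. It contains $\DG(r,\Gamma)^t$ and is minor-closed \cite[Lemma 3.1]{nw}. If a member has rank $t+j$, then some $j$ of its elements remain independent in the quotient, and they span a rank-$j$ flat belonging to $\cG(\Gamma)^0$.

\begin{proof}[Proof of Theorems~\ref{binary} and~\ref{exact}]
We have $N\notin\cG(\Gamma)^t$. For $q$ prime this is part of \cite[Lemmas 3.5--3.7]{nw}. For $q$ even it follows from the remark above, since $N$ has a $\PG(t+2,2)$-minor and the Fano plane is not a frame matroid. Hence $h_{\cM}(r)\ge f_{q,|\Gamma|,t}(r)$ for all $r\ge t$.

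Since $N$ is connected, $\cM$ is closed under adding coloops. So for the upper bound we need only consider matroids of rank exactly $r$. Apply Theorem~\ref{main} with $m=2pq+3$. Outcome (b) gives an $N$-minor by Lemma~\ref{extension}. Outcome (c) can arise only in the third case; there $\Gamma'=\bF^*$, and $\DG(t+2,\bF^*)^t$ is $\PG(t+1,p)$.

The matroid in (d) contains the $(t+1)$-fold cones, formed over $\GF(p)$, over a point, a triangle and a four-element circuit. The first is $\PG(t+1,p)$. For $p=3$ the second contains $\AG(t+2,3)$, and for $p=2$ the third contains $\AG(t+3,2)$.

So only (a) is possible. This gives the exact result for all $r\ge r_1$, where $r_1=(t+2)^{O(1)}$. For smaller $r$ we have $h_{\cM}(r)\le h_{\cM}(r_1)\le q^{t+1}r_1^2$, and the last assertion follows on increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allfields}]
Suppose that $q$ is odd. Let $t=k-2$, and let $\Gamma$ have order $g$. Since $k\ge3$, every $\bF$-representation of $\PG(k-1,p)$ is projectively equivalent to the standard one, so its lines are sublines. The points of $\DG(2,\Gamma)$ correspond to $\Gamma\cup\{0,\infty\}$. So the remark above shows that $\PG(k-1,p)\notin\cG(\Gamma)^t$, which gives the lower bound.

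Both outcomes (c) and (d) of Theorem~\ref{main} contain $\PG(k-1,p)$; in (c), it lies in the $t$-fold cone over a subline of $\DG(2,\Gamma')$. This gives the upper bound $(1+\delta)f_{q,g,k-2}(r)$.

Taking $\delta=1$ for odd $q$, and using Theorem~\ref{exact} for even $q$, we find that $h_{\cM}(r)\le q^kr^2$ whenever $r$ exceeds a fixed power of $k$. The first assertion follows because $h_{\cM}$ is nondecreasing.
\end{proof}

Finally, we show that the error term in Theorem~\ref{exact} cannot be reduced to $O(q^t)$.

\begin{proposition}\label{lower}
Let $q=p$, and let $\cM$ and $\Gamma$ be as in Theorem~\ref{exact}. There is a constant $c=c(p)>0$ such that, for all large $t$, some $r\ge t$ satisfies $h_{\cM}(r)\ge f_{p,|\Gamma|,t}(r)+ctp^t$.
\end{proposition}
\begin{proof}
Let $k=r(N)$, $j=\lfloor\log_p(k/2)\rfloor$ and $r=k+j$. Keep each point of $\PG(r-1,p)$ independently with probability $1/2$. The matroid $N$ contains $\AG(k-1,p)$. So an $N$-minor yields a linear surjection $\bF^r\to\bF^k$ under which every vector with first coordinate $1$ has a preimage spanning a kept point.

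Each such vector has $p^j\le k/2$ preimages. So for a given map this event has probability at most $(1-2^{-k/2})^{p^{k-1}}$, and there are at most $p^{rk}$ maps. For large $t$, some outcome therefore has no $N$-minor and has at least $p^{r-1}/4=\Omega(tp^t)$ points. On the other hand, $f_{p,|\Gamma|,t}(r)=O(p^t\log^2t)$.
\end{proof}

\end{document}
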